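# A SHORT PROOF OF RATIONALITY FOR SOME SYMPLECTIC VERTEX ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k=n-\frac32$, $n\in\mathbb N$, and let $L(k\Lambda_0)$ be the simple affine vertex operator algebra of type $C_\ell^{(1)}$ and level $k$. Adamović classified its irreducible modules in the category $\mathcal O$ and proved that all its modules in that category are completely reducible. We give an elementary proof of both statements which requires no results on admissible representations.

## 0. Introduction

Let $\mathfrak g$ be an untwisted affine Lie algebra. At a positive integer level $k$, the representations of $L(k\Lambda_0)$ are controlled by the relation $X_\theta(z)^{k+1}=0$, and their complete reducibility follows from the Casimir operator (cf. [LP], [FZ], [MP], [K]).

For $\mathfrak g$ of type $C_\ell^{(1)}$ and $k=n-\frac32$, Adamović proved that the irreducible $L(k\Lambda_0)$-modules in the category $\mathcal O$ are given by two sets of admissible weights, $S_1^n$ and $S_2^n$, and that complete reducibility holds there ([A1], Theorem 6.2). He constructs the modules from free bosons and tensor products. He excludes all other weights by computing three polynomials of degree $2n$ and their common zeros. The maximal ideal and complete reducibility come from two theorems of Kac and Wakimoto ([KW1], [KW2]). Arakawa [Ar] later treated all types and all admissible levels, using semi-infinite restriction, characteristic varieties, and the results of [AM] and [FM].

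We show that the symplectic case can be handled much like the integrable one. The basic relation says that the $n$-th power of a $2\times2$ determinant of fields vanishes (Section 3). On a highest weight vector $v$, its *leading coefficients* are the monomial relations
$$f_i^{2n}v=0\quad(0<i<\ell),\qquad f_0^nf_\ell^nv=0 .$$
So, up to the flip of the Dynkin diagram, every irreducible module has a finite dimensional top. The one remaining inequality holds because a sum of positive terms cannot vanish (Section 4). The Casimir operator and one $sl_2$ identity then give both the maximal ideal and complete reducibility (Section 5). None of the tools named in the preceding paragraph is used.

Several ingredients are borrowed. The singular vector is from [A1], and we verify it as in [A2]. The loop module argument is from [MP] and [A1]. Twisting by diagram automorphisms is used in [Ar], following [Li]. The type $B$ analogue of Proposition 4.2 is due to Perše [P], and we claim no novelty for the weight comparison in its "if" part. Section 5 adapts Kac's argument for integrable modules ([K], Theorem 10.7); its $sl_2$ step is an elementary substitute for the Enright functor at a nonintegral root (cf. [GS]). Apart from the textbook facts recalled below, everything we need is proved here.

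## 1. The symplectic affine algebra and its symmetries

Fix $\ell\ge2$, as in [A1], and $n\in\mathbb N=\{1,2,\dots\}$. Put $k=n-\frac32$ and $\mathbb Z_+=\mathbb N\cup\{0\}$.

Let $A$ be the symplectic space with basis $a_1,\dots,a_\ell,a_1^*,\dots,a_\ell^*$, where $[a_i,a_j^*]=\delta_{ij}$ and $[a_i,a_j]=[a_i^*,a_j^*]=0$. Under the Poisson bracket, $\mathring{\mathfrak g}=S^2A$ is the Lie algebra $sp_{2\ell}(\mathbb C)$, with standard module $A$ and invariant form $(X,Y)=\operatorname{tr}_A XY$. The elements $h_i=-a_ia_i^*$ span a Cartan subalgebra. If $\epsilon_i$ is the dual basis, then $a_i$ and $a_i^*$ have weights $\epsilon_i$ and $-\epsilon_i$.

Let $\mathfrak g=\mathring{\mathfrak g}\otimes\mathbb C[t,t^{-1}]\oplus\mathbb Cc\oplus\mathbb Cd$, with Cartan subalgebra $\mathfrak h$. Write $X(m)=X\otimes t^m$ and $X(z)=\sum X(m)z^{-m-1}$. The simple roots, simple coroots and Chevalley generators are as follows, where $0<i<\ell$:
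$$\begin{array}{llll}
\alpha_0=\delta-2\epsilon_1,&\alpha_0^\vee=c-h_1,&e_0=-\tfrac12(a_1^*a_1^*)(1),&f_0=\tfrac12(a_1a_1)(-1),\\[2pt]
\alpha_i=\epsilon_i-\epsilon_{i+1},&\alpha_i^\vee=h_i-h_{i+1},&e_i=-(a_ia_{i+1}^*)(0),&f_i=-(a_{i+1}a_i^*)(0),\\[2pt]
\alpha_\ell=2\epsilon_\ell,&\alpha_\ell^\vee=h_\ell,&e_\ell=\tfrac12(a_\ell a_\ell)(0),&f_\ell=-\tfrac12(a_\ell^*a_\ell^*)(0).
\end{array}$$

We use the category $\mathcal O$ of [K], Chapter 9. Its irreducible objects are the irreducible quotients $L(\lambda)$ of the Verma modules $M(\lambda)$. Choose $\rho$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. The Casimir operator acts on any highest weight module of highest weight $\lambda$ as the scalar $(\lambda+2\rho,\lambda)$ ([K], Corollary 2.6).

Two standard operations preserve $\mathcal O$ and the level.

*The flip.* Put $H=\frac12(h_1+\dots+h_\ell)$, and define $\tau\in Sp(A)$ by $\tau a_i=a^*_{\ell+1-i}$ and $\tau a_i^*=-a_{\ell+1-i}$. The formulas
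$$\sigma X(m)=(\tau X)(m+j)+\delta_{m,0}(H,X)c\quad\text{if }[H,X]=jX,\qquad \sigma c=c,\qquad\sigma d=d+H$$
define an automorphism of $\mathfrak g$, namely spectral flow by $H$ followed by $\tau$. It preserves $\mathfrak h$, and for $0\le i\le\ell$ it sends $e_i,f_i,\alpha_i^\vee$ to $-e_{\ell-i},-f_{\ell-i},\alpha_{\ell-i}^\vee$. Let $V^\sigma$ be the module $V$ with $x\in\mathfrak g$ acting as $\sigma x$. Then $L(\lambda)^\sigma\cong L(\lambda\circ\sigma)$.

*Duality.* The space $V^\vee=\bigoplus_\mu V_\mu^*$ is a module through the anti-involution that fixes $\mathfrak h$ and exchanges $e_i$ with $f_i$. This anti-involution sends $(a_ia_j)(m)$ to $-(a_i^*a_j^*)(-m)$.

## 2. Two sets of admissible weights

The set $R$ of real coroots consists of the elements $\pm h_i+mc$ and $\pm h_i\pm h_j+2mc$, with $i\ne j$ and $m\in\mathbb Z$. Let $R_+$ be its positive part. For $\lambda\in\mathfrak h^*$ put
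$$\lambda_i=\langle\lambda,h_i\rangle,\qquad R^\lambda=\{\alpha\in R\mid\langle\lambda,\alpha\rangle\in\mathbb Z\},$$
and let $\Pi^\lambda$ be the set of indecomposable elements of $R^\lambda\cap R_+$. The weight $\lambda$ is *admissible* if $\mathbb QR^\lambda=\mathbb QR$ and $\langle\lambda+\rho,\alpha\rangle\notin-\mathbb Z_+$ for all $\alpha\in R_+$.

Following [A1], let $S_i^n$ be the set of admissible weights of level $k$ with $\Pi^\lambda=\Pi_i$, where
$$\Pi_1=\{2\alpha_0^\vee+\alpha_1^\vee,\alpha_1^\vee,\dots,\alpha_\ell^\vee\},\qquad
\Pi_2=\{\alpha_0^\vee,\dots,\alpha_{\ell-1}^\vee,\alpha_{\ell-1}^\vee+2\alpha_\ell^\vee\}.$$
Note that $2\alpha_0^\vee+\alpha_1^\vee=2c-h_1-h_2$ is the coroot of $\alpha_0+\alpha_1$.

**Lemma 1.** *The map $\lambda\mapsto\lambda\circ\sigma$ exchanges $S_1^n$ and $S_2^n$. A weight $\lambda$ of level $k$ lies in $S_1^n$ if and only if all $\lambda_i$ are integers and*
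$$\lambda_1\ge\dots\ge\lambda_\ell\ge0,\qquad\lambda_1+\lambda_2<2n .$$

*Proof.* The flip preserves $R$, $R_+$ and the values of $\rho$ on $R$, and it exchanges $\Pi_1$ and $\Pi_2$. This gives the first claim.

We have $\langle\lambda+\rho,2\alpha_0^\vee+\alpha_1^\vee\rangle=2n-\lambda_1-\lambda_2$. So the stated conditions say that $\lambda+\rho$ takes positive integer values on $\Pi_1$, and they are necessary.

Conversely, if they hold, then $R^\lambda=\{\pm h_i,\pm h_i\pm h_j\}+2\mathbb Zc$. This is the affine root system of $B_\ell$ with null root $2c$, and its base is $\Pi_1$. Thus $\lambda+\rho$ is positive on $R^\lambda\cap R_+$ and nonintegral on the rest of $R_+$, so $\lambda\in S_1^n$. ∎

## 3. The determinant relation

We recall some basic facts (cf. [FZ], [LL], [MP]). The vacuum generalized Verma module $N(k\Lambda_0)$ is a vertex operator algebra. Its ideals are its $\mathfrak g$-submodules, and its simple quotient is $L(k\Lambda_0)$. Every module $V$ of level $k$ in $\mathcal O$ is a (weak) $N(k\Lambda_0)$-module with $Y(X(-1)\mathbf 1,z)=X(z)$. It is a module for the quotient by the ideal generated by $w$ exactly when $Y(w,z)=0$ on $V$. Finally,
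$$[X(i),Y(w,z)]=\sum_{m\ge0}\binom im z^{i-m}\,Y(X(m)w,z).\tag{3.1}$$

Call $(a,b)$ an *isotropic pair* if $a,b\in A$ are linearly independent and $[a,b]=0$. For such a pair, all modes of $aa$, $ab$ and $bb$ commute with each other. Put
$$D_{a,b}(z)=(ab)(z)^2-(aa)(z)\,(bb)(z),$$
$$v_{a,b}=\big((ab)(-1)^2-(aa)(-1)\,(bb)(-1)\big)^n\mathbf 1 .$$
Then $Y(v_{a,b},z)=D_{a,b}(z)^n$. We write $v_n=v_{a_1,a_2}$.

**Lemma 1.** *The vector $v_n$ is singular in $N(k\Lambda_0)$.*

*Proof.* Put $x=(a_1a_1)(-1)$, $y=(a_1a_2)(-1)$, $u=(a_2a_2)(-1)$ and $\Delta=y^2-ux$. The operator $\operatorname{ad}e_1$ sends $x,y,u$ to $0,x,2y$, and $\operatorname{ad}f_1$ sends them to $2y,u,0$. The elements $e_2,\dots,e_\ell$ commute with $x,y,u$. Hence $e_1,\dots,e_\ell$ and $f_1$ commute with $\Delta$ and kill every $\Delta^j\mathbf 1$.

Next, $\operatorname{ad}e_0$ sends $x,y,u$ to $2\alpha_0^\vee,-f_1,0$, so
$$[e_0,\Delta]=-2yf_1-u(2\alpha_0^\vee+1).$$
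Since $\alpha_0^\vee$ acts on $\Delta^j\mathbf 1$ by $k-2j$, we get
$$e_0\Delta^n\mathbf 1=-\sum_{j=0}^{n-1}(2k-4j+1)\,u\Delta^{n-1}\mathbf 1=-n(2k+3-2n)\,u\Delta^{n-1}\mathbf 1=0.\qquad∎$$

Thus $\widetilde L=N(k\Lambda_0)/U(\mathfrak g)v_n$ is a nonzero vertex operator algebra. Let $\mathcal C$ be the category of $\widetilde L$-modules in $\mathcal O$. These are the modules of level $k$ in $\mathcal O$ on which $D_{a_1,a_2}(z)^n=0$. We shall see in Section 5 that $\widetilde L=L(k\Lambda_0)$.

**Lemma 2.** *Let $V\in\mathcal C$. Then $D_{a,b}(z)^n=0$ on $V$ for every isotropic pair. Moreover, $V^\sigma$, $V^\vee$ and all subquotients of $V$ belong to $\mathcal C$.*

*Proof.* Put $W=U(\mathring{\mathfrak g})v_n$. By (3.1) with $i=0$, we have $Y(w,z)=0$ on $V$ for all $w\in W$. The group $Sp(A)$ preserves the finite dimensional $\mathring{\mathfrak g}$-module $W$, and it is transitive on isotropic pairs by Witt's theorem. So every $v_{a,b}$ lies in $W$, which proves the first claim.

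On $V^\sigma$, the field $D_{a_1,a_2}(z)$ acts as $z^2D_{a_\ell^*,a_{\ell-1}^*}(z)$ acts on $V$. On $V^\vee$, the coefficients of $D_{a_1,a_2}(z)^n$ are transposes of coefficients of $D_{a_1^*,a_2^*}(z)^n$ on $V$. Hence both modules lie in $\mathcal C$. The claim about subquotients is clear. ∎

For $w\in W$ write $Y(w,z)=\sum_j w(j)z^{-j-2n}$, so that $[d,w(j)]=jw(j)$. Let $\overline W$ be the span of all $w(j)$. Lemma 1 gives $X(m)W=0$ for $m>0$, so (3.1) becomes
$$[X(i),w(j)]=(Xw)(i+j).\tag{3.2}$$
In particular, $\overline WV$ is a submodule of any module $V$ of level $k$ in $\mathcal O$.

## 4. Classification of irreducible modules

In this section $v$ is a highest weight vector of $L(\lambda)$.

**Lemma 1.** *Let $L(\lambda)\in\mathcal C$. Then $\langle\lambda,\alpha_i^\vee\rangle\in\mathbb Z_+$ for all $0<i<\ell$, and also for at least one of $i=0$ and $i=\ell$.*

*Proof.* The modes occurring in $D_{a,b}(z)^nv$ commute, so we may discard all those which kill $v$. This replaces $X(z)$ by $X(-1)+O(z)$ if $X$ is a positive root vector, and by $X(0)z^{-1}+O(1)$ if $X$ is a negative root vector. After this replacement,
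$$D_{a_{i+1},a_i^*}(z)=f_i^2z^{-2}+O(z^{-1}),\qquad D_{a_1,a_\ell^*}(z)=4f_0f_\ell\,z^{-1}+O(1).$$
By Lemma 3.2, the $n$-th powers of these series kill $v$. Their leading coefficients give
$$f_i^{2n}v=0\quad(0<i<\ell),\qquad f_0^nf_\ell^nv=0 .$$
Apply $e_i^{2n}$ and $e_0^ne_\ell^n$, respectively. The copies of $sl_2$ at the nodes $0$ and $\ell$ commute, so we obtain
$$\prod_{j=0}^{2n-1}\big(\langle\lambda,\alpha_i^\vee\rangle-j\big)=0,\qquad\prod_{j=0}^{n-1}\big(\langle\lambda,\alpha_0^\vee\rangle-j\big)\big(\langle\lambda,\alpha_\ell^\vee\rangle-j\big)=0.\qquad∎$$

**Proposition 2.** *Let $\lambda$ have level $k$, with $\langle\lambda,\alpha_i^\vee\rangle\in\mathbb Z_+$ for $1\le i\le\ell$. Then $L(\lambda)\in\mathcal C$ if and only if $\lambda_1+\lambda_2<2n$.*

*Proof.* Write $L(\lambda)=E\oplus L'$, where $E=U(\mathring{\mathfrak g})v$ is the top eigenspace of $d$ and $L'$ is the sum of the other eigenspaces. The $\mathring{\mathfrak g}$-module $E$ is irreducible with dominant integral highest weight, so it is finite dimensional.

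Suppose that $\lambda_1+\lambda_2<2n$. The eigenvalues of $h_1+h_2$ on $E$ have absolute value at most $\lambda_1+\lambda_2$. The operator $v_n(0)$ preserves $E$ and raises these eigenvalues by $4n$, so it kills $E$. By (3.2), $w(0)E=0$ for all $w\in W$, and therefore $\overline WE\subset L'$.

The operators $X(-m)$, $m>0$, generate $L(\lambda)$ from $E$ and have their images in $L'$. Moving them to the left by (3.2), we find $\overline WL(\lambda)\subset L'$. So the submodule $\overline WL(\lambda)$ is proper, hence zero, and $L(\lambda)\in\mathcal C$.

Conversely, let $L(\lambda)\in\mathcal C$. The coefficient of $z^{-2n}$ in $D_{a_1^*,a_2^*}(z)^nv$ gives
$$Q^nv=0,\qquad\text{where }Q=(a_1^*a_2^*)(0)^2-(a_1^*a_1^*)(0)\,(a_2^*a_2^*)(0).$$
Consider the subalgebra $sp_4$ of quadratic polynomials in $a_1,a_2,a_1^*,a_2^*$. Under it, $v$ generates the irreducible module of highest weight $(\lambda_1,\lambda_2)$. We may therefore identify $v$ with
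$$(a_1\wedge a_2)^{\otimes\lambda_2}\otimes a_1^{\otimes(\lambda_1-\lambda_2)} .$$
For $p,q,r\in\mathbb C$ put $Z=-\frac p2\,a_1^*a_1^*-q\,a_1^*a_2^*+\frac r2\,a_2^*a_2^*$. Then
$$e^Za_1=a_1+pa_1^*+qa_2^*,\qquad e^Za_2=a_2+qa_1^*-ra_2^* .$$
So the coefficient of $(a_2^*\wedge a_1^*)^{\otimes\lambda_2}\otimes(a_2^*)^{\otimes(\lambda_1-\lambda_2)}$ in $e^Zv$ is
$$F=(q^2+pr)^{\lambda_2}\,q^{\lambda_1-\lambda_2}.$$
The three terms of $Z$ commute, so $(\partial_q^2+4\partial_p\partial_r)e^Z=e^ZQ$. Hence
$$(\partial_q^2+4\partial_p\partial_r)^nF=0 .$$
Both the operator and $F$ have nonnegative coefficients, so no cancellation can occur. In particular $\partial_q^{2n}q^{\lambda_1+\lambda_2}=0$, that is, $\lambda_1+\lambda_2<2n$. ∎

**Corollary 3.** *$L(\lambda)\in\mathcal C$ if and only if $\lambda\in S_1^n\cup S_2^n$.*

*Proof.* Both conditions are preserved by the flip (Lemmas 2.1 and 3.2), and neither depends on $\langle\lambda,d\rangle$.

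If $\lambda\in S_1^n$, then $L(\lambda)\in\mathcal C$ by Proposition 2. The flip gives the same for $S_2^n$. If $L(\lambda)\in\mathcal C$, then by Lemma 1 either $\lambda$ or $\lambda\circ\sigma$ satisfies the hypothesis of Proposition 2. By that proposition and Lemma 2.1, this weight lies in $S_1^n$. ∎

## 5. The main result

**Lemma 1.** *Every highest weight module in $\mathcal C$ is irreducible.*

*Proof.* Let $V\in\mathcal C$ be a highest weight module of highest weight $\lambda$. By Corollary 4.3, after a flip if necessary, we may assume $\lambda\in S_1^n$. Then all eigenvalues of $\alpha_0^\vee$ on $V$ lie in $\frac12+\mathbb Z$.

Suppose that $V$ is reducible. Then it contains a singular vector $u\ne0$ of weight $\mu=\lambda-\beta$, where $\beta=\sum b_i\alpha_i\ne0$ and $b_i\in\mathbb Z_+$. The subquotient $L(\mu)$ lies in $\mathcal C$. Since $\langle\mu,\alpha_0^\vee\rangle\notin\mathbb Z$, we have $\mu\notin S_2^n$, and so $\mu\in S_1^n$.

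We claim that $b_1\ge b_0$. We have $b_1-b_0=\langle\beta,d+h_1\rangle$, and $\alpha_0$ is the only positive root which is negative on $d+h_1$. If $b_1<b_0$, every PBW monomial of weight $-\beta$ in the negative root vectors must therefore contain $f_0$. Ordering the monomials with $f_0$ on the left, we get $u=f_0u'$ for a weight vector $u'\neq0$. Take the largest $j\ge0$ with $e_0^ju'\ne0$. Then
$$0=e_0^{j+1}f_0u'=(j+1)\,e_0^j(\alpha_0^\vee+j)u' .$$
This is impossible, because $\alpha_0^\vee$ has no integer eigenvalue on $V$. The claim follows.

Consequently
$$\beta=b_0(\alpha_0+\alpha_1)+(b_1-b_0)\alpha_1+b_2\alpha_2+\dots+b_\ell\alpha_\ell$$
is a nonzero, nonnegative combination of real roots whose coroots lie in $\Pi_1$. Both $\lambda+\rho$ and $\mu+\rho$ are positive on $\Pi_1$. Hence
$$(\lambda+2\rho,\lambda)-(\mu+2\rho,\mu)=(\lambda+\rho,\beta)+(\mu+\rho,\beta)>0 .$$
But the Casimir operator acts on $u$ by both $(\lambda+2\rho,\lambda)$ and $(\mu+2\rho,\mu)$, a contradiction. ∎

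**Theorem 2** (Adamović). *Let $k=n-\frac32$, $n\in\mathbb N$.*

1. *The irreducible $L(k\Lambda_0)$-modules in the category $\mathcal O$ are exactly the $L(\lambda)$ with $\lambda\in S_1^n\cup S_2^n$.*
2. *Every $L(k\Lambda_0)$-module in the category $\mathcal O$ is a direct sum of these irreducible modules.*

*Proof.* The algebra $\widetilde L$ is itself a highest weight module in $\mathcal C$. By Lemma 1 it equals $L(k\Lambda_0)$. Thus $\mathcal C$ is the category of $L(k\Lambda_0)$-modules in $\mathcal O$.

(1) On $L(\lambda)$, the sum of $d$ and the Sugawara operator $L_0$ is a scalar. So irreducibility over $\mathfrak g$ and over the vertex algebra agree, and (1) is Corollary 4.3.

(2) Let $V\in\mathcal C$ and $\mu\in\mathfrak h^*$. It suffices to show that $V_\mu$ lies in a sum of irreducible submodules. We use induction on the finite number $\sum_{\nu\ge\mu}\dim V_\nu$, and we may assume $V_\mu\ne0$.

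Choose a maximal weight $\lambda\ge\mu$ of $V$, and choose $v\in V_\lambda$ and $\varphi\in V_\lambda^*$ with $\varphi(v)\ne0$. The vectors $v\in V$ and $\varphi\in V^\vee$ are singular. By Lemma 3.2 and Lemma 1, they generate irreducible submodules.

Let $K\subset V$ be the annihilator of $U(\mathfrak g)\varphi$. Then $V/K\cong(U(\mathfrak g)\varphi)^\vee$ is irreducible, and $v\notin K$. Hence $V=U(\mathfrak g)v\oplus K$, and the induction hypothesis applies to $K$. ∎

**Remark.** As in [A1], the theorem concerns modules in $\mathcal O$. Weights differing by a multiple of $\delta$ give the same vertex algebra module, so the list in (1) is finite by Lemma 2.1.

The descriptions of maximal submodules in [A1] also follow.

**Corollary 3.** *The maximal submodule of $N(k\Lambda_0)$ is $U(\mathfrak g)v_n$. For $\lambda$ of level $k$, the submodule $\overline WM(\lambda)$ is the maximal submodule of $M(\lambda)$ if $\lambda\in S_1^n\cup S_2^n$, and is all of $M(\lambda)$ otherwise.*

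*Proof.* The first claim is the equality $\widetilde L=L(k\Lambda_0)$. For the second, $M(\lambda)/\overline WM(\lambda)$ is the largest quotient of $M(\lambda)$ lying in $\mathcal C$. Apply Lemma 1 and Corollary 4.3. ∎
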